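\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}

\title[Galois covers and absolute rigidity]{Galois rational covers and absolute rigidity\\ of primitive Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every smooth hypersurface $V\subset\PP^{M+1}$ of degree $M+1$, where $M\geqslant5$, and every non-trivial Galois rational cover $X\dashrightarrow V$, with any Galois group, the variety $X$ has non-negative Kodaira dimension. The same holds for all divisorially canonical Fano varieties with at most complete intersection singularities. On the other hand, Pukhlikov's conjecture on absolute rigidity is false: a general quartic threefold, which has a rational self-map of degree 4, turns out to be divisorially canonical.
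\end{abstract}

\maketitle

\section{Statement of the main results}

A variety $V$ that is unirational but not rational admits a dominant map $X\dashrightarrow V$ of finite degree $\geqslant2$ from a rationally connected variety. One can therefore approach the unirationality problem by trying to exclude such maps. For abelian covers of general Fano hypersurfaces of index 1 this was done by Pukhlikov \cite{P20}. In this paper we remove both the restriction on the Galois group and the assumption of generality. We also show that the conjectured extension to non-Galois covers fails.

The ground field is $\CC$. A \emph{primitive Fano variety} is a factorial projective variety $V$ with terminal singularities such that $H=-K_V$ is ample and generates $\Pic V$. It is \emph{divisorially canonical} if the pair $(V,\frac1nD)$ is canonical for all $n\geqslant 1$ and all effective $D\sim nH$. This means that $\ord_ED\leqslant n\,a(E)$ for every exceptional divisor $E$ over $V$, where $a(E)$ is the discrepancy. A \emph{Galois rational cover} is a dominant map $X\dashrightarrow V$ for which $\CC(V)\subset\CC(X)$ is a finite Galois extension. We write $\kappa(X)$ for the Kodaira dimension of a smooth projective model of $X$. If $\kappa(X)\geqslant0$, then $X$ is not uniruled, and so not rationally connected.

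By \cite[Theorem 1.3]{P20}, a divisorially canonical variety satisfying two technical conditions has no non-trivial rationally connected abelian covers. In \cite{P21} the technical conditions were dropped and the result was extended to groups that are not perfect. Our first theorem covers all groups.

\begin{theorem}\label{th1}
Let $V$ be a divisorially canonical primitive Fano variety. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\kappa(X)\geqslant0$ for every Galois rational cover $X\dashrightarrow V$ of degree $\geqslant2$;
\item[(ii)] there is no Galois rational cover $X\dashrightarrow V$ of degree $\geqslant2$ with $X$ rationally connected;
\item[(iii)] the smooth locus $V_{\rm reg}$ has no connected finite \'etale cover of degree $\geqslant2$.
\end{itemize}
They hold if $V$ is smooth or, more generally, a local complete intersection.
\end{theorem}

This proves \cite[Conjecture 6.3]{P20} for local complete intersections, in particular for all smooth varieties. Some smooth hypersurfaces of index 1 are not divisorially canonical. It was suggested in \cite[Remark 6.4]{P20} that for $M\geqslant5$ they should nevertheless have no rationally connected abelian covers. We prove this, again for all groups.

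\begin{theorem}\label{th2}
Let $V\subset\PP^{M+1}$ be any smooth hypersurface of degree $M+1$, where $M\geqslant5$. Then $\kappa(X)\geqslant0$ for every Galois rational cover $X\dashrightarrow V$ of degree $\geqslant2$.
\end{theorem}

The \emph{conjecture on absolute rigidity} \cite[Conjecture 1.6]{P20} predicts that every dominant rational map from a rationally connected variety to a divisorially canonical variety of the same dimension is birational.

\begin{theorem}\label{th3}
{\rm (i)} A Zariski general quartic $V\subset\PP^4$ is divisorially canonical and has a rational self-map of degree $4$. Thus the conjecture on absolute rigidity is false, even for smooth threefolds.

{\rm (ii)} There is a smooth quartic $V\subset\PP^4$ with a rationally connected cyclic rational cover of degree $3$.
\end{theorem}

So the word ``Galois'' cannot be removed from Theorem~\ref{th1}, and Theorem~\ref{th2} does not extend to $M=3$. We do not settle the case $M=4$.

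\section{Divisorially canonical hypersurfaces}

For $M\geqslant5$, divisorial canonicity of a general hypersurface of index 1 was proved in \cite{P05} by means of regularity conditions on its equation. That technique does not cover quartic threefolds, see \cite[Remark 6.4]{P20}. Theorems~\ref{th2} and~\ref{th3}(i) rest on the fact that only hyperplane sections can violate this property.

\begin{theorem}\label{th4}
Let $V\subset\PP^{M+1}$ be a smooth hypersurface of degree $M+1$, where $M=3$ or $M\geqslant5$. For every prime divisor $D\sim nH$ with $n\geqslant2$ the pair $(V,\frac1nD)$ is canonical.
\end{theorem}

The proof is given in Sections~\ref{s4}--\ref{s6}.

\begin{corollary}\label{cor}
Such a hypersurface is divisorially canonical if and only if all its hyperplane sections have canonical singularities.
\end{corollary}

\begin{proof}
By linearity it is enough to test prime divisors, and so, by Theorem~\ref{th4}, hyperplane sections $T$. They have isolated singularities and are normal. Since all discrepancies are integers, $(V,T)$ is canonical if and only if it is plt, and $T$ is canonical if and only if it is klt. Now apply inversion of adjunction \cite[Theorem 5.50]{KM}.
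\end{proof}

Let us list the known facts that we use throughout. For a divisorial valuation $v=\ord_E$ set $A(v)=a(E)+1$.

\smallskip
(F1) (\cite[Proposition 5]{P02}; see also \cite[Section 4]{dFEM03}.) On a smooth hypersurface of dimension $M$, an effective cycle of pure codimension $k<M/2$ and numerical class $mH^k$, where $H$ is the hyperplane class, has multiplicity $\leqslant m$ outside a closed set of dimension $<k$.

A pair $(V,B)$ with $V$ smooth is canonical at the points where $\mult B\leqslant1$, see \cite[3.14.1]{Kol}. Therefore, on our hypersurfaces, every non-canonical centre of an effective $B\sim_\QQ H$ is a point $o$, and $\mult_oB>1$.

\smallskip
(F2) (\cite[Chapter 9]{Laz}.) Let $W$ be smooth and projective, $B$ an effective $\QQ$-divisor, $\mathfrak b$ an ideal sheaf and $\lambda\geqslant0$. The multiplier ideal $\JJ=\JJ(B\cdot\mathfrak b^\lambda)$ is cosupported on the non-klt locus and satisfies $v(\JJ)>v(B)+\lambda v(\mathfrak b)-A(v)$. If $L,L'$ are divisors such that $\mathfrak b(L')$ is globally generated and $L-K_W-B-\lambda L'$ is ample, then $H^1(W,\JJ(L))=0$.

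\section{Proofs of Theorems~\ref{th1}--\ref{th3}}

Let $V$ be a primitive Fano variety and $X\dashrightarrow V$ a Galois rational cover with group $G$. All divisors lying over a prime divisor $D\subset V$ have the same ramification index $e_D$. Set
$$
\Delta=\sum_D\Bigl(1-\frac1{e_D}\Bigr)D.
$$
The non-zero coefficients of $\Delta$ are at least $\frac12$.

\begin{proposition}\label{form}
If there is a $\QQ$-divisor $B\sim_\QQ H$ with $0\leqslant B\leqslant\Delta$ and $(V,B)$ canonical, then $\kappa(X)\geqslant0$.
\end{proposition}

\begin{proof}
We may take $X$ smooth and projective. For a suitable $N\geqslant1$ there is a rational $N$-canonical form $\omega$ on $V$ with divisor $-NB$. Let $P\subset X$ be a prime divisor. The valuation $\ord_P$ restricts to $e\ord_E$ on $\CC(V)$ for some divisor $E$ over $V$, and the pull-back of $\omega$ has order
$$
e\ord_E\omega+N(e-1)
$$
along $P$. If $E$ is exceptional, then $\ord_E\omega\geqslant0$ by canonicity. Otherwise $e=e_E$ and $\ord_E\omega\geqslant-N(1-\frac1e)$. So the pull-back is regular.
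\end{proof}

\begin{proposition}\label{small}
Assume that $V$ satisfies condition {\rm(iii)} of Theorem~\ref{th1}. If $\Delta=0$, or if the support of $\Delta$ is a prime divisor $T\sim H$ which is smooth in codimension one, then $G$ is trivial.
\end{proposition}

\begin{proof}
Let $\sigma\colon Y\to V$ be the normalization of $V$ in $\CC(X)$. If $\Delta=0$, then $\sigma$ is \'etale over $V_{\rm reg}$ by purity, and we are done.

In the other case, let $\Sigma\subset V$ be a surface cut out by general very ample divisors. Terminal singularities have codimension $\geqslant3$, so $\Sigma\subset V_{\rm reg}$, and both $\Sigma$ and $C=T\cap\Sigma$ are smooth. By Bertini's theorem $\sigma^{-1}(\Sigma)$ is irreducible and normal. It is \'etale over $\Sigma\setminus C$, so that over $C$ the cover has the local analytic form $(s,t)\mapsto(s^e,t)$. Hence the reduced curve $\sigma^{-1}(C)$ is smooth. It supports an ample divisor, so it is connected and therefore irreducible.

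As $\Sigma$ is general, $\sigma^{-1}(T)$ is irreducible too. Its inertia group $I$ is then a normal cyclic subgroup of $G$. The cover $Y/I\to V$ is unramified in codimension one, so $G=I$ by the first case.

If $G$ is non-trivial, then $\CC(X)$ contains $f^{1/p}$, where $p$ is a prime and $f\in\CC(V)$ is not a $p$-th power. Only $T$ is ramified, so $\operatorname{div}f=kT+pR$ for an integral divisor $R$. Since the class group is $\mathbb ZT$, we get $p\mid k$ and $\frac kpT+R\sim0$. Thus $f$ is a $p$-th power, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Clearly (i) implies (ii). If (iii) fails, take a non-trivial connected Galois \'etale cover of $V_{\rm reg}$ and let $\sigma\colon Y\to V$ be the normalization of $V$ in it. Then $-K_Y=\sigma^*H$ is ample and $Y$ is klt \cite[Proposition 5.20]{KM}. A klt Fano variety is rationally connected \cite{Zhang}, so (ii) fails.

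Assume (iii), and write $\Delta\sim_\QQ\lambda H$. If $\lambda\geqslant1$, Proposition~\ref{form} applies to $B=\Delta/\lambda$. If $\lambda<1$, then either $\Delta=0$ or $\Delta$ is supported on one prime divisor $T\sim H$. In the latter case $T$ is smooth in codimension one, since otherwise blowing up a component of its singular locus would show that $(V,T)$ is not canonical. So for $\lambda<1$ the cover is trivial by Proposition~\ref{small}. This proves (i).

Finally, let $V$ be a local complete intersection. Its singular locus has codimension $\geqslant3$, so a connected finite \'etale cover of $V_{\rm reg}$ extends to an \'etale cover $Y\to V$, see \cite[X.3.4]{SGA}. By Kawamata--Viehweg vanishing $\chi(\OO_Y)=\chi(\OO_V)=1$, so the degree is 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $\Delta$ has a component $D\sim nH$ with $n\geqslant2$, apply Theorem~\ref{th4} and Proposition~\ref{form} with $B=\frac1nD$. Otherwise all components of $\Delta$ are hyperplane sections. They have isolated singularities and $V$ is simply connected, so by Proposition~\ref{small} there are at least two of them, say $T_1$ and $T_2$. It suffices to show that $(V,\frac12(T_1+T_2))$ is canonical.

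By (F1) we need only consider a valuation $v=\ord_E$ whose centre is a point $o$. At most one hyperplane section is singular at $o$, so we may assume that $\mult_oT_2\leqslant1$. For any local coordinates $x_i$ at $o$ we have $\sum v(x_i)\leqslant A(v)$, whence
$$
v(T_2)\leqslant A(v)-(M-1)v(\mm_o).
$$
The ideal $\JJ=\JJ((1-\varepsilon)T_1)$ has finite cosupport, and $H^1(V,\JJ)=0$ by (F2). So its colength is at most $h^0(\OO_V)=1$, and its stalk at $o$ contains $\mm_o$. Letting $\varepsilon\to0$ in (F2), we get $v(T_1)\leqslant A(v)+v(\mm_o)$. Therefore
$$
v(T_1+T_2)\leqslant2A(v)-(M-2)v(\mm_o)\leqslant2a(E).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(i) Consider an isolated singular point of a surface in $\PP^3$. If the quadratic part of the local equation has rank $\geqslant2$, the point is of type $A_k$. If the rank is 1 and the cubic part has three distinct roots on the kernel, the point is of type $D_4$. For a fixed point on a fixed hyperplane of $\PP^4$, any other singularity of the hyperplane section imposes at least $4+3+1=8$ conditions on the quartic. Such flags form a variety of dimension 7. Hence all hyperplane sections of a general quartic have Du Val singularities, and it is divisorially canonical by Corollary~\ref{cor}.

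Every smooth quartic $V$ contains a line. The generic fibre of the projection $V\dashrightarrow\PP^2$ from that line is a smooth plane cubic over $\CC(\PP^2)$. Send a point of this cubic to the residual point of intersection with its tangent line. Over the algebraic closure, with a flex as the origin, this map is multiplication by $-2$. It therefore defines a map $V\dashrightarrow V$ of degree 4, and $V$ is rationally connected.

(ii) The quartic
$$
x_0^3x_1+x_1^4+x_2^3x_3+x_3^4+x_4^4=0
$$
is smooth. The function $x_3/x_1$ is not a cube on it, as its divisor is the difference of two distinct prime divisors. Adjoin a cube root $s$, put $x_1=1$ and set $y=sx_2$. The resulting cyclic triple cover is birational to
$$
1+s^{12}+x_4^4+x_0^3+y^3=0.
$$
This is an open subset of a well-formed quasi-smooth hypersurface of degree 12 in $\PP(1,1,3,4,4)$. That hypersurface has quotient singularities and anticanonical sheaf $\OO(1)$, so it is rationally connected by \cite{Zhang}.
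\end{proof}

\section{Divisors of small degree}\label{s4}

We begin the proof of Theorem~\ref{th4}. Until the end of Section~\ref{s6}, $D\sim nH$ is a prime divisor with $n\geqslant2$, and we assume that $(V,\frac1nD)$ is not canonical. By (F1) a non-canonical centre is a point $o$ with $\mult_oD>n$.

Let $F$ be the equation of $V$ and $Q$ any form of degree $n$ that cuts out $D$. Then $Q$ is irreducible, and
\begin{equation}\label{cone}
\{Q=0\}\ \text{ is not a cone with vertex } o.
\end{equation}
Indeed, $Q$ does not vanish on the tangent hyperplane $T_oV$, so for a cone we would have $\mult_oD=n$.

\begin{proposition}\label{mult}
If $n\leqslant M$, then $\mult_ZD\leqslant n-1$ for every irreducible subvariety $Z\ni o$ of positive dimension.
\end{proposition}

\begin{proof}
We may assume that $Z\subset D$ is a curve. Let $Z^\nu$ be its normalization and $k=\mult_Z\{Q=0\}$. By \eqref{cone} we have $1\leqslant k\leqslant n-1$.

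Let $Q_k(x,y)$ be the coefficient of $s^k$ in $Q(x+sy)$, and $F_1(x,y)$ the coefficient of $s$ in $F(x+sy)$. On $Z^\nu\times\PP^{M+1}$ they are non-zero sections of $\OO(n-k,k)$ and $\OO(M,1)$, respectively. Since $V$ is smooth, $\{F_1=0\}$ is a $\PP^M$-bundle over $Z^\nu$, and so a prime divisor.

If $\mult_ZD>k$, then $Q_k(x,\cdot)$ vanishes on $T_xV$ for a general $x\in Z$. Then $Q_k/F_1$ is a non-zero section of $\OO(n-k-M,k-1)$, which is impossible because $n-k-M<0$.
\end{proof}

\section{Hypersurfaces of dimension at least five}\label{s5}

Let $M\geqslant5$, and set
$$
r=M-1\geqslant4,\qquad n'=n+r-2.
$$
On a general hyperplane section through $o$ we will construct $r$ divisors whose local intersection number at $o$ exceeds the B\'ezout bound. The first one is given by $D$, and the second one by the following proposition.

\begin{proposition}\label{adj}
There is an effective divisor $D'\sim n'H$, not containing $D$, such that $\ord_ED'\geqslant\ord_ED-a(E)$ for every exceptional divisor $E$ over $V$.
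\end{proposition}

\begin{proof}
Let $V^+\to V$ be a log resolution of $(V,D)$ and $D^+$ the strict transform of $D$. It is enough to show that
\begin{equation}\label{nonvan}
H^0(D^+,K_{D^+}+(r-1)H)\neq0.
\end{equation}
Indeed, by Kawamata--Viehweg vanishing a non-zero section lifts to a section of $K_{V^+}+D^++(r-1)H$. The push-forward $D'$ of its divisor satisfies the required inequality for the divisors $E\subset V^+$. It does so for all other $E$ as well, because $(V^+,D^+)$ is canonical.

Let $C\subset\Sigma\subset D^+$ be the smooth curve and surface cut out by general hyperplanes, $g$ the genus of $C$, and $q=h^1(\OO_{D^+})$. The same vanishing theorem, applied to the successive sections, gives
$$
q=h^1(\OO_\Sigma)\leqslant g,\qquad h^2(\OO_{D^+})\leqslant p_g(\Sigma),\qquad h^0(K_\Sigma+H)=p_g(\Sigma)+g-q,
$$
and shows that the space in \eqref{nonvan} maps onto $H^0(K_\Sigma+H)$. So if \eqref{nonvan} fails, then $g=q$ and $h^2(\OO_{D^+})=0$.

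Suppose that $q>0$. Since $D^+$ has no holomorphic 2-forms, its Albanese map is a fibration over a curve $B$ of genus $q$. By the Lefschetz theorem the map $H_1(C,\mathbb Z)\to H_1(B,\mathbb Z)$ is onto. As $g=q$, the map $C\to B$ has degree 1. So the fibres have degree 1 with respect to $H$.

Suppose that $q=g=0$. The restriction sequences give $h^0(D^+,H)=\deg D+r$, so $D$ is a finite birational projection of a variety of minimal degree. As $\deg D>4$, that variety is a rational normal scroll, possibly singular \cite{EH}.

In both cases $V$ contains a linear space of dimension $M-2>M/2$. This is impossible on a smooth hypersurface of degree $>1$.
\end{proof}

Let $f$ and $f'$ denote local equations of $D$ and $D'$. Set $\mu=n-1$ if $n\leqslant r+1$ and $\mu=n$ otherwise. Put
$$
t_0=\frac{nn'+\mu^2}{\mu(nn'+\mu)},\qquad \rho_0=\frac{nt_0-1}{nt_0+1}.
$$
Note that $\frac1n<t_0\leqslant1$. Fix a rational number $t$ with $\frac1n<t<t_0$, and set $c=nt$.

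\begin{proposition}\label{klt}
The non-klt locus of $(V,tD)$ has no component of dimension $\geqslant2$ passing through $o$.
\end{proposition}

\begin{proof}
Let $Z$ be such a component. It has codimension $\geqslant2$, as $t<1$. There is a divisorial valuation $v$ with centre $Z$ and $v(f)\geqslant A(v)/t$. By Proposition~\ref{adj}, $v(f')\geqslant(1-t)A(v)/t$. So for a sufficiently divisible $N$ the ideal
$$
\bigl(f^{Nt},\ (f')^{Nt/(1-t)}\bigr)
$$
has log canonical threshold $\leqslant1/N$ at a general point $z\in Z$. By inversion of adjunction the same holds for its restriction $\mathfrak a$ to a general surface section through $z$.

By Proposition~\ref{mult} and (F1), $\mult_zD\leqslant\mu$ and $\mult_z(D\cdot D')\leqslant nn'$. Hence the order $e_1$ and the Samuel multiplicity $e_2$ of the $\mm_z$-primary ideal $\mathfrak a$ satisfy
$$
e_1\leqslant Nt\mu,\qquad e_2\leqslant\bar e=\frac{N^2t^2nn'}{1-t}.
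$$
The Demailly--Pham inequality \cite{DP} in dimension two says that $\lct\mathfrak a\geqslant1/e_1+e_1/e_2$. The function $1/x+x/\bar e$ decreases for $0<x\leqslant Nt\mu$, because $\mu^2\leqslant nn'$. Therefore
$$
\frac1N\geqslant\frac1{Nt\mu}+\frac{\mu(1-t)}{Nt\,nn'}.
$$
This is equivalent to $t\geqslant t_0$, a contradiction.
\end{proof}

Let $S$ be a general hyperplane section through $o$. It is a smooth hypersurface of dimension $r$ and degree $r+2$, with $K_S=0$. By Proposition~\ref{klt} and Bertini's theorem, $(S,tD|_S)$ is klt in a punctured neighbourhood of $o$.

Take a divisor $E$ over $o\in V$ with $\ord_ED>n\,a(E)$. Then $\ord_ED'>(n-1)a(E)$ and $\ord_ES\geqslant1$. Hence, for $\mathfrak c=(f^{n-1},(f')^n)$, the pair $(V,S\cdot\mathfrak c^{1/(n(n-1))})$ is not log canonical at $o$. By inversion of adjunction there is a divisorial valuation $v$ of $S$, whose centre contains $o$, such that
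\begin{equation}\label{val}
v(f)>nA(v),\qquad v(f')>(n-1)A(v).
\end{equation}
Here $A(v)$ is computed on $S$. Since $t>\frac1n$, the centre is exactly $o$.

\begin{proposition}\label{sesh}
For every $0\leqslant\rho<\frac{c-1}{c+1}$ there are an integer $k\geqslant1$ and an ideal $\mathfrak b\subset\OO_S$, cosupported at $o$, such that $\mathfrak b(k)$ is globally generated and $v(\mathfrak b)\geqslant\rho kA(v)$.
\end{proposition}

\begin{proof}
Call $\rho\geqslant0$ admissible if such $k$ and $\mathfrak b$ exist. Obviously $0$ is admissible. Fix an integer $N>c$ and a small rational $\eta>0$.

Given an admissible $\rho$, with its $k$ and $\mathfrak b$, set $\lambda=(N-c-\eta)/k$ and $\JJ=\JJ(tD|_S\cdot\mathfrak b^\lambda)$. By (F2) and \eqref{val},
$$
H^1(S,\JJ(N))=0,\qquad v(\JJ)>\bigl(c-1+(N-c-\eta)\rho\bigr)A(v)>0.
$$
The point $o$ is isolated in the cosupport of $\JJ$. Let $\mathfrak b'$ be the primary component of $\JJ$ at $o$. By the vanishing, the finite scheme defined by $\mathfrak b'$ imposes independent conditions on forms of degree $N$. Its ideal sheaf in the projective space is then $(N+1)$-regular, so $\mathfrak b'(N+1)$ is globally generated. Thus the number
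$$
\frac{c-1+(N-c-\eta)\rho}{N+1}
$$
is admissible too. Iterating, we obtain admissible numbers converging to $(c-1)/(c+1+\eta)$. It remains to let $\eta\to0$.
\end{proof}

Recall from \cite{dFEM04} that $e(\mathfrak a)\geqslant(r/\lct\mathfrak a)^r$ for every $\mm_o$-primary ideal $\mathfrak a\subset\OO_{S,o}$. Let $f_1,\dots,f_r$ have an isolated common zero at $o$. Applying this inequality to powers of the $f_i$ that have equal values under $v$, we bound their local intersection number:
$$
(f_1\cdots f_r)_o\geqslant r^r\prod_{i=1}^r\frac{v(f_i)}{A(v)}.
$$
Take $f_1=f$ and $f_2=f'$, and let $f_3,\dots,f_r$ be general sections of $\mathfrak b(k)$. These $r$ divisors on $S$ meet in a finite set, so B\'ezout's theorem gives
$$
r^r\,n(n-1)(\rho k)^{r-2}\leqslant(r+2)\,nn'k^{r-2}.
$$
Letting $\rho\to\frac{c-1}{c+1}$ and then $t\to t_0$, we arrive at
\begin{equation}\label{final}
r^2(n-1)(r\rho_0)^{r-2}\leqslant(r+2)(n+r-2).
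\end{equation}

Let us check that \eqref{final} is false. Explicitly,
$$
\rho_0=\frac{nn'+(n-1)^3}{n(2n-1)n'+(n+1)(n-1)^2}\quad(n\leqslant r+1),\qquad
\rho_0=\frac{n-1}{3n+2r-3}>\frac15\quad(n\geqslant r+2).
$$
If $n=2$, then $\rho_0=\frac13$, and \eqref{final} fails because $(r/3)^{r-2}\geqslant\frac{16}9>\frac{r+2}r$. If $n\geqslant3$, then $r^2(n-1)>(r+2)(n+r-2)$, so \eqref{final} fails whenever $r\rho_0\geqslant1$.

Let $r\geqslant5$ and $n\geqslant3$. For $n\geqslant r+2$ the inequality $r\rho_0\geqslant1$ is clear. For $n\leqslant r+1$ it reads
$$
(n-1)^2\bigl(r(n-1)-n-1\bigr)\geqslant n\,(n+r-2)(2n-1-r).
$$
The left hand side is at least $(n-1)^2(4n-6)$. For $n=3$ the right hand side is non-positive. For $n\geqslant4$ it is at most $\frac94n(n-1)^2$, by the inequality $xy\leqslant\frac14(x+y)^2$, and $4n-6\geqslant\frac94n$.

Finally, let $r=4$. For $n=3$ we have $\rho_0=\frac{23}{91}>\frac14$, which is enough. For $n\geqslant4$ write \eqref{final} as
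$$
128\,\frac{n-1}{n+2}\,\rho_0^2\leqslant3.
$$
For $n=4$ and $n=5$ we have $\rho_0=\frac{17}{71}$ and $\frac{33}{137}$, so the left hand side exceeds $64\cdot0.23^2>3$. For $n\geqslant6$ it exceeds $128\cdot\frac58\cdot\frac1{25}>3$. This proves Theorem~\ref{th4} for $M\geqslant5$. \qed

\section{The three-dimensional quartic}\label{s6}

Let $M=3$. The canonical threshold of $D$ at $o$ is less than $\frac1n$, so by (F1) every divisor that computes it has centre $o$. One such divisor is extracted by an extremal divisorial contraction, see \cite{St}. By Kawakita's theorem \cite{Ka}, a divisorial contraction to a smooth point of a threefold is a weighted blow-up with weights $(1,a,b)$, where $a\leqslant b$ are coprime. Thus there are local coordinates $x,y,z$ at $o$ such that the monomial valuation $v$ with these weights satisfies
\begin{equation}\label{kaw}
v(D)\geqslant n(a+b)+1.
\end{equation}

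We need some standard facts about curves on a smooth surface germ. Let $w$ be a monomial valuation with integer weights $1\leqslant p\leqslant q$. For curves $\Gamma,\Gamma'$ without common components,
\begin{equation}\label{loc}
w(\Gamma)\leqslant q\mult_o\Gamma,\qquad(\Gamma\cdot\Gamma')_o\geqslant\frac{w(\Gamma)w(\Gamma')}{pq}.
\end{equation}
Let $\Gamma$ be reduced, with delta invariant $\delta_o$. Its conductor ideal is $\JJ((1-\varepsilon)\Gamma)$. A general element of this ideal has intersection number $2\delta_o$ with $\Gamma$, and by (F2) it has weight at least $w(\Gamma)-p-q+1$. If $\Gamma$ lies on a smooth quartic surface and has $s$ irreducible components, the genus formula gives $2\delta_o\leqslant\Gamma^2+2s$. In that case, therefore,
\begin{equation}\label{genus}
\frac{w(\Gamma)\bigl(w(\Gamma)-p-q+1\bigr)}{pq}\leqslant\Gamma^2+2s.
\end{equation}
Note also that the surface $D$ is not a cone: a cone in $V$ lies in the tangent hyperplane at its vertex.

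\smallskip
{\bf Step 1: $b=1$.} Here $\mult_oD>2n$. The cycle $D\cdot(V\cap T_oV)$ has degree $4n$ and multiplicity $>4n$ at $o$, which is impossible. From now on $b\geqslant2$.

\smallskip
{\bf Step 2: $n=2$.} By Proposition~\ref{mult}, $o$ is an isolated singular point of $D$. For $\JJ=\JJ((1-\varepsilon)D)$ we have $H^1(V,\JJ(1))=0$, so the colength of $\JJ$ at $o$ is at most $h^0(\OO_V(1))=5$. On the other hand, $v(\JJ)\geqslant a+b$ by (F2) and \eqref{kaw}. The six monomials $1,x,x^2,y,xy,z$ have weight $<a+b$, so the colength is at least 6. From now on $n\geqslant3$.

\smallskip
{\bf Step 3: $a=1$.} Let $S$ be a general hyperplane section through $o$. It is smooth, and $\Gamma=D|_S$ is irreducible and reduced, because $D$ is not a cone. The functions $y,z$ are local coordinates on $S$. Let $w$ give them the weights $1,b$. Since $w(x|_S)\geqslant1$, we have $w(\Gamma)\geqslant v(D)$. Now \eqref{genus} yields
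$$
\bigl(n(b+1)+1\bigr)\bigl(n(b+1)+1-b\bigr)-b(4n^2+2)\leqslant0.
$$
At $b=2$ the left hand side equals $n^2-5>0$. For $b\geqslant2$ its derivative in $b$ is at least $2n^2-3n-3>0$. This is a contradiction.

\smallskip
{\bf Step 4: $a\geqslant2$.} Let $L\subset\PP^4$ be the line tangent at $o$ to the curve $\{y=z=0\}$, and let $S$ be the section of $V$ by a general hyperplane containing $L$. These hyperplanes form a net, in which those tangent to $V$ at a point of $L$ form a set of dimension $\leqslant1$. So $S$ is smooth.

The functions $x,z$ are local coordinates on $S$, and $y|_S\in(x^2,z)$. Give $x,z$ the weights $a,2b$. Then $x$, $y|_S$ and $z$ have weights at least $2$, $2a$ and $2b$, so $D|_S$ has weight at least $2v(D)$. Let $w$ be this valuation divided by $a$. Its weights are $1$ and $\theta=2b/a$, and
\begin{equation}\label{wD}
w(D|_S)>n(2+\theta).
\end{equation}
Write $D|_S=kL+C$, where $k=\mult_LD\leqslant n$ (so $k=0$ if $L\not\subset D$). Let us describe $C$.

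If $k=0$, the net has finitely many base points on $D$, and $C$ is reduced by Bertini's theorem. We claim that $C$ has at most $2n$ components. If the projection from $L$ maps $D$ dominantly to $\PP^2$, then $C$ is irreducible. Otherwise its components lie in planes containing $L$. None of them is a line: such lines would sweep out $D$ and meet the finite set $L\cap D$, making $D$ a cone. As $\deg C=4n$, the claim follows.

If $k>0$, blow up $L\subset V$, with exceptional divisor $E_L$. The system $|H-E_L|$ defines a fibration over $\PP^2$ into plane cubics. The strict transform of $D$ has class $nH-kE_L$ and degree $3(n-k)$ on the fibres. For $k=n$ it would be the pull-back of a plane curve, contrary to \eqref{cone}. Hence $k<n$, the strict transform dominates $\PP^2$, and $C$ is irreducible and reduced. In this case set $u=w(L)\leqslant\theta$.

Assume first that $k=n-1$. The pencil $|H-L|$ on $S$ is base point free and $C\cdot(H-L)=3$, so $\mult_oC\leqslant3$. Thus $\xi=w(C)/\theta$ satisfies $\xi\leqslant3\leqslant n$. The inequality \eqref{wD} becomes
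$$
(\xi-1)u>2n+(n-\xi)(\theta-u)\geqslant2n.
$$
So $\xi>1$ and $\xi u>2n\xi/(\xi-1)\geqslant3n$. But \eqref{loc} gives $\xi u\leqslant C\cdot L=3n-2$, a contradiction.

Assume now that $k\leqslant n-2$. Let $\Gamma$ be the reduced curve underlying $D|_S$, with $s$ components. Set $i=n$ if $k=0$, and $i=n-k+1$ if $k>0$. Then $3\leqslant i\leqslant n$ and $\Gamma=D|_S-(n-i)L$, so that
$$
\Gamma^2=6ni-2i^2,\qquad w(\Gamma)>2n+i\theta.
$$
Dropping the term $+1$ in \eqref{genus} and rescaling the weights, we get
\begin{align*}
\Gamma^2+2s&>\frac{(2n+i\theta)\bigl(2n-1+(i-1)\theta\bigr)}{\theta}\\
&=\frac{2n(2n-1)}\theta+i(i-1)\theta+4ni-2n-i\ \geqslant\ 8ni-6n-i.
\end{align*}
In the last step we used the inequality of arithmetic and geometric means, together with $(2n-1)i\geqslant2n(i-1)$. Hence
$$
2s>2n(i-3)+2i^2-i.
$$
If $k>0$, then $s=2$, while the right hand side is at least 15. If $k=0$, then $2s\leqslant4n$, while the right hand side is $4n^2-7n>4n$. This contradiction completes the proof of Theorem~\ref{th4}. \qed

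\section{Remaining questions}

We do not know whether Theorems~\ref{th2} and~\ref{th4} hold for quintic fourfolds. The deduction of the former from the latter works for $M=4$, but the estimates of Section~\ref{s5} do not suffice there.

We also do not know whether a divisorially canonical variety which is not a local complete intersection can violate condition (iii) of Theorem~\ref{th1}. By that theorem, this is the only way in which \cite[Conjecture 6.3]{P20} could fail.

Finally, our arguments say nothing about non-Galois covers of hypersurfaces of dimension $M\geqslant4$.

\section{Historical remarks}

The link between divisorial canonicity and rational covers was found by Pukhlikov \cite{P20,P21}, who extended it to fibre spaces in \cite{P23}. He also observed \cite[Remark 6.2]{P20} that the ramification divisor of any Galois cover comes from the base, which is the idea behind Proposition~\ref{form}. The connectedness argument in Proposition~\ref{small} is of the kind used by Zariski, Abhyankar and Fulton for complements of plane curves. The non-vanishing \eqref{nonvan} belongs to classical adjunction theory, cf.\ \cite{BS}.

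Combining (F1) with inversion of adjunction and multiplier ideals is the method developed for mobile linear systems in \cite{P02,dFEM03,dF,Zh}. The bound for $v(T_1)$ in the proof of Theorem~\ref{th2} and the colength count in Step 2 of Section~\ref{s6} follow Zhuang \cite{Zh}. To treat a fixed divisor we have added the adjoint divisor $D'$, which replaces a second member of a mobile system, and the iteration of Proposition~\ref{sesh}. Earlier estimates for log canonical thresholds of general hypersurfaces of small dimension, including quartics, are in \cite{CPW}.

The fibration of a quartic into plane cubics is classical; see \cite{HT} for its arithmetic use. The new point in Theorem~\ref{th3}(i) is the divisorial canonicity. Karzhemanov \cite{Kar} states that for a prime $p\geqslant5$ a generic hypersurface of degree $p$ in $\PP^p$, defined over $\QQ$, has a rational self-map of degree $>1$. For a divisorially canonical hypersurface this would also contradict absolute rigidity. We have not verified that statement and do not use it.

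\begin{thebibliography}{dFEM04}

\bibitem[BS]{BS} M. Beltrametti and A. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[CPW]{CPW} I. Cheltsov, J. Park and J. Won, \emph{Log canonical thresholds of certain Fano hypersurfaces}, Math. Z. \textbf{276} (2014); arXiv:0706.0751.

\bibitem[dF]{dF} T. de Fernex, \emph{Birationally rigid hypersurfaces}, Invent. Math. \textbf{192} (2013); erratum, \textbf{203} (2016).

\bibitem[dFEM03]{dFEM03} T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[dFEM04]{dFEM04} T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[DP]{DP} J.-P. Demailly and H. H. Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. \textbf{212} (2014).

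\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987).

\bibitem[HT]{HT} J. Harris and Yu. Tschinkel, \emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000).

\bibitem[Kar]{Kar} I. Karzhemanov, \emph{On endomorphisms of hypersurfaces}, Kodai Math. J. \textbf{40} (2017), 615--624.

\bibitem[Kaw]{Ka} M. Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. \textbf{145} (2001).

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. \textbf{62}, Part 1 (1997).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[P02]{P02} A. V. Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002).

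\bibitem[P05]{P05} A. V. Pukhlikov, \emph{Birational geometry of Fano direct products}, Izv. Math. \textbf{69} (2005).

\bibitem[P20]{P20} A. V. Pukhlikov, \emph{Rationally connected rational double covers of primitive Fano varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Article 18.

\bibitem[P21]{P21} A. V. Pukhlikov, \emph{Remarks on Galois rational covers}, arXiv:2103.13112.

\bibitem[P23]{P23} A. V. Pukhlikov, \emph{Rationally connected Galois covers of Fano-Mori fibre spaces}, arXiv:2311.11803.

\bibitem[SGA2]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[St]{St} D. A. Stepanov, \emph{Smooth 3-dimensional canonical thresholds}, arXiv:0912.3186.

\bibitem[Zha]{Zhang} Q. Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

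\bibitem[Zhu]{Zh} Z. Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index one}, Duke Math. J. \textbf{169} (2020); arXiv:1802.08389.

\end{thebibliography}

\end{document}
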